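\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm}{Main Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\vint}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{The diffusion limit of a kinetic model for L\'evy glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy glass is a scattering material that contains transparent spheres with a power-law distribution of radii. Its free paths have infinite variance, and it is a standard example of L\'evy transport at bounded speed. The spheres do not move, however, so successive flights are correlated. Whether fractional diffusion survives these correlations has been debated numerically, and the proofs known to us are one-dimensional. We consider the linear Boltzmann equation in dimension $d\ge2$, with a scattering rate that may vanish on a Poisson system of balls. We show that, for almost every medium, the macroscopic limit is the ordinary heat equation. This holds for every intensity and every law of the radii that leave a positive fraction of space uncovered. The proof tests the equation against a weight built from the dual problem, in coordinates that send each large ball to a point.
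\end{abstract}

\maketitle

\noindent 2020 \textit{Mathematics Subject Classification.} 35B27; 35Q49; 60K37; 82C70.
\newline\textit{Keywords and phrases.} Kinetic equations; L\'evy glass; L\'evy walk; diffusion limit; stochastic homogenization; Boolean model.

\section*{Introduction}

Light in a turbid medium travels at constant speed and changes direction at random places. The simplest kinetic description of this motion is
\begin{equation}\label{eq:model}
\partial_tq+v\cdot\nabla_xq=\Lambda(x)\big(\vint q-q\big),\qquad \vint q=\int_\VV q\,dv .
\end{equation}
Here $x\in\R^d$, the velocity belongs to the unit sphere $\VV$, the measure $dv$ is normalized, and $\Lambda$ is the scattering rate. When $\Lambda$ is bounded below, the free paths have exponential tails and one expects ordinary diffusion on large scales.

The L\'evy glass of Barthelemy, Bertolotti and Wiersma \cite{BBW} was designed to escape this regime. Transparent spheres are embedded in a scattering matrix. If their radii have a density proportional to $r^{-d-\alpha}$, their chords have a density that decays like $s^{-1-\alpha}$, and the variance is infinite for $\alpha\le 2$. The measurements were interpreted by means of a L\'evy walk, in which the flights are drawn independently from the free path law; see the review \cite{ZDK}. The corresponding kinetic model is the non-classical transport equation \cite{LV}. For heavy-tailed paths its limit is a fractional diffusion equation \cite{FS}.

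In a given sample the flights are not independent, because a photon that has crossed a sphere is likely to cross it again. Simulations have led to different conclusions about this effect. In \cite{BBVLW} it is found to be negligible for an ideal two-dimensional glass. Groth, Akhmerov and Beenakker \cite{GAB} instead observe diffusive scaling together with an infinite variance of the steps. The roles of the filling fraction and of the correlations are studied further in \cite{BUV,Sve}. Our goal is to decide the question for a frozen Poisson glass. We consider
\begin{equation}\label{eq:scaled}
\eps^2\partial_tq_\eps+\eps v\cdot\nabla_xq_\eps=\Lambda\Big(\frac x\eps\Big)\big(\vint{q_\eps}-q_\eps\big),\qquad q_\eps(0,x,v)=\rho^0(x),
\end{equation}
and prove that, almost surely, $q_\eps$ converges to the solution of
\begin{equation}\label{eq:heat}
\partial_t\rho=\operatorname{div}(D\nabla\rho),\qquad \rho(0,x)=\rho^0(x),
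\end{equation}
with a deterministic, finite and positive definite matrix $D$. In particular there is no fractional limit for any $\alpha>1$, in any dimension and at any intensity.

Fractional limits of kinetic equations have been obtained from heavy-tailed velocities \cite{MMM,Mel}, from a collision frequency that degenerates in velocity \cite{AMP}, and from a rate that degenerates in an internal variable \cite{PST}. For frozen media with heavy-tailed flights, the rigorous results known to us concern the L\'evy--Lorentz gas on the line \cite{BFK}. A quenched central limit theorem holds there when the gaps have finite mean \cite{BCLL}, and the case of infinite mean is treated in \cite{BLP}. On the line, numbering the scatterers removes the gaps and leaves a homogeneous walk. No such reduction exists for $d\ge2$. The general diffusive limit theorems for reversible walks in random media \cite{DFGW,BCKW,Fag} assume that the jump has a finite second moment, which is precisely what fails here. Finally, transparent inclusions of fixed macroscopic size are studied in \cite{BBGS}, where they are shown to act as perfect conductors.

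Our strategy resembles that of Perthame, Sun and Tang \cite{PST}. They consider bounded velocities and a rate controlled by an auxiliary variable. Instead of using the conservation of mass, they integrate against a weight obtained from the dual problem in that variable, a weight which suppresses the region where the rate degenerates. They then identify the weighted flux by the method of moments. We use a similar formulation, and none of their results, with the medium seen from the particle as the auxiliary variable. The entropy gives no bound on the plain flux $\eps^{-1}\vint{vq_\eps}$ inside the spheres, but the flux associated with our weight is bounded.

The main work is to show that the dual problem has a solution of finite energy. The usual construction by projection \cite{KV,DFGW,JKO} starts from the coordinate $x$, whose energy is infinite. We first build a map that is constant on every large ball, stays within $o(|x|)$ of the identity, and has a square integrable gradient. Its construction combines the separation of errors into isolated groups, as in \cite{DRS}, with the quadratic recursion of Gou\'er\'e \cite{Gou}. Related questions arise for perfectly conducting inclusions \cite{JKO,GG}, and for first-passage percolation with free travel inside the balls \cite{GT}. We need only that the balls have finite volume intensity. The device of averaging a test function along a free flight is due to Mellet \cite{Mel}.

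Section~\ref{sec:assum} contains the hypotheses and the statements. Section~\ref{sec:est} collects the a priori bounds and some identities along rays. The weight is constructed in Section~\ref{sec:asym}, where we also pass to the limit.

\section{Assumptions and main results}\label{sec:assum}

\noindent{\bf Assumptions on the medium.} Let $d\ge2$. Let $(\tau_x)_{x\in\R^d}$ be a jointly measurable, measure preserving and ergodic action on a probability space $(\Omega,\PP)$. A measurable field $F$ is \emph{stationary} if $F(x,\omega)=F(0,\tau_x\omega)$. A function of two points is stationary if $G(x,y,\omega)=G(0,y-x,\tau_x\omega)$. We usually omit $\omega$.

The space carries a Poisson process $\cP$ on $\R^d\times(0,\infty)$, of intensity $dz\,\mu(dr)$, on which $\tau_x$ acts by the translation $z\mapsto z-x$. We denote by
\[
\cB=\bigcup_{(z,r)\in\cP}B(z,r)
\]
the union of the corresponding open balls. The rate $\Lambda$ is any stationary field such that, for some constant $\Lambda_1$,
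\begin{equation}\label{as:Lambda}
\one_{\R^d\setminus\cB}\le\Lambda\le\Lambda_1 .
\end{equation}
The basic example is $\Lambda=\one_{\R^d\setminus\cB}$. The assumption also covers non-overlapping spheres obtained by deleting Poisson balls, as in Mat\'ern thinning or sequential adsorption, and transparent regions of any shape inside the balls.

We write
\[
T(x,v,s)=\int_0^s\Lambda(x+s'v)\,ds',\qquad \pi(x,v,s)=\Lambda(x+sv)\,e^{-T(x,v,s)}
\]
for the optical depth and for the density of the length of a flight. With $T(x,y)$ the optical depth of the segment $[x,y]$, the rate of flights from $x$ to $y$ is the symmetric kernel
\[
k(x,y)=\frac{\Lambda(x)\Lambda(y)\,e^{-T(x,y)}}{|\mathbb S^{d-1}|\,|x-y|^{d-1}} .
\]
In polar coordinates, $k(x,x+sv)\,dy=\Lambda(x)\pi(x,v,s)\,ds\,dv$.

\medskip
\noindent{\bf Assumptions on the initial data.} We take $\rho^0\in L^2(\R^d)$.

\medskip
\noindent{\bf Parameter range.} The only condition on the radii is
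\begin{equation}\label{as:mu}
\int_0^\infty r^d\,\mu(dr)<\infty .
\end{equation}
It cannot be weakened. Indeed $\PP(0\notin\cB)=\exp(-|B_1|\int r^d\mu(dr))$, where $B_1$ is the unit ball, so without \eqref{as:mu} the basic example is free transport. No smallness is assumed, and $\cB$ may percolate.

\begin{thm}
Assume \eqref{as:Lambda} and \eqref{as:mu}. For $\xi\in\R^d$ set
\begin{equation}\label{def:D}
\xi\cdot D\xi=\inf_u\ \frac12\,\E\int_{\R^d}k(0,y)\,\big|\xi\cdot y+u(y)-u(0)\big|^2\,dy ,
\end{equation}
where $u$ ranges over all real-valued stationary fields, integrable or not. This defines a finite symmetric matrix, and $D\ge(d\,\E\Lambda)^{-1}I$. For almost every medium and every $\rho^0\in L^2(\R^d)$, the solutions of \eqref{eq:scaled} and \eqref{eq:heat} satisfy
\[
\lim_{\eps\to0}\ \sup_{t\ge0}\ \|q_\eps(t)-\rho(t)\|_{L^2(\R^d\times\VV)}=0 .
\]
\end{thm}

Treating the flights as independent amounts to taking $u=0$ in \eqref{def:D}. In an isotropic medium this gives the diffusivity
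\[
D_{\rm ind}=\frac1{2d}\,\E\int k(0,y)|y|^2\,dy .
\]
The next statement compares the two descriptions. Let $X_t$ be the position of the velocity jump process associated with \eqref{eq:model}, started at the origin with a uniform velocity. Let $E^\omega$ denote its expectation in the medium $\omega$.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(i)] Under \eqref{as:Lambda} and \eqref{as:mu}, $E^\omega e^{i\xi\cdot X_t/\sqrt t}\to e^{-\xi\cdot D\xi}$ in $L^1(\PP)$ as $t\to\infty$, for every $\xi$.
\item[(ii)] Let $\Lambda=\one_{\R^d\setminus\cB}$ and $\mu(dr)=\lambda r^{-d-\alpha}\one_{r>1}dr$, with $\lambda>0$ and $1<\alpha<2$. Then $D$ is finite, whereas $D_{\rm ind}=\infty$ and $\E E^\omega|X_t|^2\ge c\,t^{3-\alpha}$ for $t\ge1$ and some $c>0$.
\item[(iii)] Let $\Lambda=\one_{\R^d\setminus\cB}$ and $\mu(dr)=\lambda r^{-d-1}\one_{1<r\le R}\,dr$. There are $\lambda_0,c,C>0$, depending only on $d$, such that for $\lambda\le\lambda_0$ and $R\ge2$,
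\[
D\le CR^{C\lambda}\,I,\qquad D_{\rm ind}\ge c\lambda R .
\]
\end{enumerate}
\end{cor}

Thus an anomalous averaged mean square displacement coexists with a Gaussian limit. Part (iii) concerns the borderline exponent $\alpha=1$, which is the one targeted in \cite{BBW}. The remaining sections prove these statements.

\section{Estimates and a priori bounds}\label{sec:est}

\subsection{Entropy estimates}
Write $\Lambda_\eps=\Lambda(\cdot/\eps)$. The collision operator is bounded, and \eqref{eq:scaled} defines a contraction semigroup on $L^2(\R^d\times\VV)$ that preserves positivity and mass and obeys the maximum principle. We work with its resolvent. Given $0\le f\in C_c(\R^d)$, let $g_\eps$ solve
\begin{equation}\label{eq:res}
g_\eps+\frac1\eps v\cdot\nabla_xg_\eps=\frac{\Lambda_\eps}{\eps^2}(\rho_\eps-g_\eps)+f,\qquad \rho_\eps=\vint{g_\eps}.
\end{equation}
Then
\begin{equation}\label{bd:max}
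0\le g_\eps\le\|f\|_\infty,\qquad \int\rho_\eps\,dx=\int f\,dx .
\end{equation}
Multiplying \eqref{eq:res} by $g_\eps$ gives
\begin{equation}\label{bd:entropy}
\|g_\eps\|_2\le\|f\|_2,\qquad \|\Lambda_\eps^{1/2}(g_\eps-\rho_\eps)\|_2\le\eps\|f\|_2 .
\end{equation}
The equation then yields
\begin{equation}\label{bd:stream}
\|v\cdot\nabla_xg_\eps\|_2\le(\Lambda_1^{1/2}+2\eps)\|f\|_2 .
\end{equation}
By the averaging lemma of \cite{GLPS}, $L^2$ bounds on $g_\eps$ and $v\cdot\nabla_xg_\eps$ imply that $\rho_\eps$ is bounded in $H^{1/4}(\R^d)$. We record the consequence.

\begin{lem}\label{lem:compact}
Every sequence $\eps\to0$ has a subsequence along which $\rho_\eps$ converges in $L^1_{\rm loc}(\R^d)$ to a nonnegative function of $L^1\cap L^\infty$.
\end{lem}

\subsection{Useful calculations}
We use the ergodic theorem in the following form. Let $F$ be stationary and integrable. Then, almost surely,
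\begin{equation}\label{eq:erg}
\int b_\eps(x)F(x/\eps)\,dx\to\E F\int b\,dx
\end{equation}
for every family $b_\eps$ that is uniformly bounded, is supported in a fixed ball, and converges to $b$ in $L^1$. This follows from the weak convergence $F(\cdot/\eps)\rightharpoonup\E F$ \cite[Chapter 7]{JKO}, applied to $F$ and to the fields $|F|\one_{|F|>n}$. The exceptional set depends only on $F$. We shall apply \eqref{eq:erg} to countably many fields, none of which depends on the data.

Stationarity also gives, for a stationary function of two points that is nonnegative or integrable,
\begin{equation}\label{eq:mt}
\E\int G(0,y)\,dy=\E\int G(y,0)\,dy .
\end{equation}

The Poisson process is mixing, hence ergodic in each direction, and $\PP(0\notin\cB)>0$. Therefore $T(0,v,\infty)=\infty$ almost surely for each $v$. Consequently, almost surely and for almost every $(x,v)$, the function $\pi(x,v,\cdot)$ is a probability density, and $\int k(x,y)\,dy=\Lambda(x)$. For fixed $v$, a stationary $F\ge0$ and a function $\gamma\ge0$, moving the origin to $sv$ gives
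\begin{equation}\label{eq:ray}
\E\Big[\Lambda(0)\int_0^\infty\gamma(T(0,v,s))F(sv)\,ds\Big]
=\E\Big[F(0)\int_0^\infty\Lambda(-sv)\,\gamma(T(0,-v,s))\,ds\Big]=\E F\int_0^\infty\gamma .
\end{equation}

Given $r_0>0$, call a ball \emph{small} if its radius is at most $r_0$, and \emph{large} otherwise. Their unions $\cB_-$ and $\cB_+$ are independent. The next lemma shows that the small balls are harmless, even when they percolate.

\begin{lem}\label{lem:energy}
For every stationary $w\ge0$,
\begin{equation}\label{eq:energy}
\frac12\,\E\int k(0,y)\Big(\int_{[0,y]}w\Big)^2dy=\E\vint{w(0)\int_0^\infty e^{-T(0,v,s)}w(sv)\,ds}.
\end{equation}
If $w$ is a function of the large balls and vanishes on $\cB_+$, this quantity is at most $\E w^2/c_0$. The constant $c_0>0$ depends only on $d$, $r_0$ and $\int_{(0,r_0]}r^d\mu(dr)$.
\end{lem}

\begin{proof}
Since $\int_s^\infty\pi=e^{-T}$, Fubini's theorem gives
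\[
\frac12\int_0^\infty\pi(0,v,s)\Big(\int_0^sw(s'v)\,ds'\Big)^2ds=\int_0^\infty e^{-T(0,v,s')}F(s'v)\,ds',
\]
where $F(x)=w(x)\int_0^\infty e^{-T(x,v,s)}w(x+sv)\,ds$. Then \eqref{eq:energy} follows from \eqref{eq:ray}.

We next claim that, for every deterministic measurable subset $A$ of a line,
\begin{equation}\label{eq:small}
\E\,e^{-|A\setminus\cB_-|}\le e^{-c_0|A|},
\end{equation}
where $|\cdot|$ is the length. Cut the line into intervals $I_i$ of length $2r_0$ and set $Z_i=|(A\cap I_i)\setminus\cB_-|$. The $Z_i$ with indices of the same parity are independent. Moreover $\E Z_i=\kappa|A\cap I_i|$ with $\kappa=\PP(0\notin\cB_-)>0$. On $[0,2r_0]$ we have $e^{-2Z}\le1-cZ$ for some $c=c(r_0)>0$. The Cauchy--Schwarz inequality gives
\[
\E\,e^{-\sum Z_i}\le\prod_i\big(\E e^{-2Z_i}\big)^{1/2}\le e^{-c\kappa|A|/2},
\]
which is \eqref{eq:small}.

If $w$ vanishes on $\cB_+$, then $2w(0)w(sv)\le w(0)^2\one_{sv\notin\cB_+}+w(sv)^2\one_{0\notin\cB_+}$. The two terms contribute equally to \eqref{eq:energy}, as one sees by moving the origin and reversing $v$. Let $\ell(s)=|[0,sv]\setminus\cB_+|$. By \eqref{as:Lambda}, $T(0,v,s)\ge|[0,sv]\setminus(\cB_+\cup\cB_-)|$. We condition on the large balls and use \eqref{eq:small}. The right-hand side of \eqref{eq:energy} is then at most
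\[
\E\vint{w(0)^2\int_0^\infty e^{-c_0\ell(s)}\ell'(s)\,ds}\le\frac{\E w^2}{c_0}.\qedhere
\]
\end{proof}

\subsection{A weighted balance law}
For a function $a$ on $\R^d$ we write
\[
\delta a(x,y)=a(y)-a(x),\qquad \bar a(x,y)=\tfrac12\big(a(x)+a(y)\big),
\]
so that $\delta(ab)=\bar a\,\delta b+\bar b\,\delta a$. We set $k_\eps(x,y)=\eps^{-d}k(x/\eps,y/\eps)$ and
\[
(G,G')_\eps=\frac12\iint k_\eps\,GG'\,dx\,dy,\qquad\|G\|_\eps^2=(G,G)_\eps .
\]
To a bounded function $a$ we associate its mean value at the next collision,
\[
a^+(x,v)=\int_0^\infty\pi(x/\eps,v,s)\,a(x+\eps sv)\,ds .
\]
It satisfies $|a^+|\le\|a\|_\infty$ and
\begin{equation}\label{eq:aplus}
\eps v\cdot\nabla_xa^+=\Lambda_\eps(a^+-a),\qquad\Lambda_\eps\vint{a^+}=\int k_\eps(\cdot,y)a(y)\,dy .
\end{equation}

\begin{lem}\label{lem:balance}
For every $a\in L^\infty(\R^d)$,
\begin{equation}\label{eq:balance}
\iint(f-g_\eps)\,a^+\,dx\,dv=\big(\eps^{-1}\delta\rho_\eps,\eps^{-1}\delta a\big)_\eps .
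\end{equation}
In particular,
\begin{equation}\label{bd:form}
\|\eps^{-1}\delta\rho_\eps\|_\eps^2\le\|f\|_1\|f\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
We multiply \eqref{eq:res} by $a^+$ and integrate by parts along lines. This is allowed because $g_\eps$ and $v\cdot\nabla_xg_\eps$ are integrable, while $a^+$ and $v\cdot\nabla_xa^+$ are bounded. By \eqref{eq:aplus} the terms containing $\Lambda_\eps g_\eps a^+$ cancel, and
\[
\iint(f-g_\eps)a^+=\frac1{\eps^2}\int\Lambda_\eps\rho_\eps\big(a-\vint{a^+}\big)=-\frac1{\eps^2}\iint k_\eps(x,y)\rho_\eps(x)\,\delta a(x,y).
\]
The last integral converges absolutely, and the symmetry of $k_\eps$ gives \eqref{eq:balance}. For \eqref{bd:form}, take $a=\rho_\eps$ and use \eqref{bd:max}.
\end{proof}

\section{Asymptotics}\label{sec:asym}

A smooth function $a$ is not a suitable choice in \eqref{eq:balance}, since $\|\eps^{-1}\delta a\|_\eps$ involves the second moment of the flights. We need test functions that do not vary across the large balls.

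\subsection{Collapsing the large balls}
Set $r_j=100^jr_0$. For $j\ge1$, let $\cP_j$ be the set of centres of the balls with radius in $(r_{j-1},r_j]$, and let
\begin{equation}\label{def:phi}
\phi_j=|B_1|\,r_j^d\,\mu\big((r_{j-1},r_j]\big)\le100^d|B_1|\int_{(r_{j-1},r_j]}r^d\mu(dr).
\end{equation}
By \eqref{as:mu}, the sum $\sum\phi_j$ is finite, and it tends to zero as $r_0\to\infty$.

\begin{lem}\label{lem:collapse}
There are $\phi_*,C>0$, depending only on $d$, with the following property. Suppose that $\sup_j\phi_j\le\phi_*$. Then there is a random, locally Lipschitz map $\Phi:\R^d\to\R^d$ such that:
\begin{enumerate}
\item[(i)] the field $\theta(x)=\Phi(x)-x$ is stationary, and $\sup_{|x|\le L}|\theta(x)|=o(L)$ almost surely;
\item[(ii)] $|\Phi(y)-\Phi(x)|\le\int_{[x,y]}w$ for all $x,y$, where $w\geq 0$ is a stationary function of the large balls that vanishes on $\cB_+$ and satisfies $\E w^2\le\exp(C\sum_j\phi_j)$.
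\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. Crowded points.} We define locally finite sets $Z_j$, starting from $Z_0=\emptyset$. A point $x\in Z_j$ is \emph{crowded} if some $x'\in Z_j$ satisfies $6r_j<|x-x'|\le50r_j$. Let $Z_j^*$ be the set of crowded points. These are passed to the next scale:
\[
Z_{j+1}=\cP_{j+1}\cup Z_j^* .
\]
Since $50(r_1+\dots+r_{j-1})<r_j$, the trace of $Z_j$ on a set is determined by the points of $\cP_1,\dots,\cP_j$ at distance less than $r_j$ from that set.

Let $p_j=\PP(Z_j\cap B(0,r_j)\ne\emptyset)$. Cover $B(0,150r_{j-1})$ by $N=N(d)$ balls of radius $r_{j-1}$. If $Z_{j-1}^*$ meets $B(0,r_j)$, then $Z_{j-1}$ meets two of these balls whose centres are more than $4r_{j-1}$ apart. The two events are independent, so
\[
p_j\le\phi_j+N^2p_{j-1}^2,\qquad p_0=0 .
\]
Take $\phi_*=1/(4N^2)$. By induction $p_j\le2\phi_*$. Hence $p_j\le\phi_j+p_{j-1}/2$, and
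\begin{equation}\label{eq:sump}
\sum p_j\le2\sum\phi_j<\infty .
\end{equation}
A covering argument and the Borel--Cantelli lemma show that, almost surely,
\begin{equation}\label{eq:BC}
\text{for every }M,\qquad Z_j\cap B(0,Mr_j)=\emptyset\quad\text{for all large }j .
\end{equation}
This event is translation invariant, and we work on it from now on.

\emph{Step 2. The map.} Two points of $Z_j\setminus Z_j^*$ are at distance either at most $6r_j$ or more than $50r_j$. They therefore form finite groups of diameter at most $6r_j$, whose barycentres are more than $38r_j$ apart. For each barycentre $z$, put
\[
F_j(x)=z+2\big(|x-z|-8r_j\big)_+\frac{x-z}{|x-z|}\qquad\text{on }B(z,16r_j),
\]
and let $F_j(x)=x$ outside these disjoint balls. The map $F_j$ is $2$-Lipschitz and moves points by at most $8r_j$. It is constant on $B(x,2r_j)$ for every $x\in Z_j\setminus Z_j^*$.

Let $\Phi_j=F_j\circ\dots\circ F_1$, with $\Phi_0$ the identity. Then
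\begin{equation}\label{eq:displ}
|\Phi_j(x)-x|\le9r_j\le r_{j+1}.
\end{equation}
If $Z_j\cap B(x,24r_j)=\emptyset$, then $\Phi_{j-1}(x)$ is at distance at least $17r_j$ from every barycentre of scale $j$. In that case $F_j$ is the identity near $\Phi_{j-1}(x)$. By \eqref{eq:BC}, on each bounded set $\Phi_j$ does not depend on $j$ for large $j$. This defines a locally Lipschitz limit $\Phi$. The construction commutes with translations, so $\theta$ is stationary.

Fix $M\ge1$. For large $L$, choose $j$ with $r_j\le L/M<r_{j+1}$. By \eqref{eq:BC}, applied with $M+24$, we have $\Phi=\Phi_j$ on $B(0,L)$. There $|\theta|\le9L/M$, by \eqref{eq:displ}. Since $M$ is arbitrary, (i) follows.

Now let $B(x,r)$ be a large ball, with $x\in\cP_i$. By \eqref{eq:BC} the point $x$ is not crowded at all scales, so $x\in Z_j\setminus Z_j^*$ for some $j\ge i$. By \eqref{eq:displ}, $\Phi_{j-1}$ maps $B(x,r)$ into $B(x,2r_j)$, where $F_j$ is constant. Thus $\Phi$ is constant on every large ball. It follows that the pointwise Lipschitz constant of $\Phi$ at any $x$ is at most
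\[
w(x)=2^{n(x)}\one_{x\notin\cB_+},\qquad n(x)=\#\{j\ge1:\ Z_j\cap B(x,24r_j)\ne\emptyset\}.
\]

\emph{Step 3. The moment bound.} Let $A_j$ be the event that $\cP_j$ meets $B(0,24r_j)$, or that $Z_{j-1}$ meets the annulus $\{3r_{j-1}<|x|<25r_j\}$. If $Z_j$ meets $B(0,24r_j)$, then $A_j$ occurs. Indeed, a crowded point of $Z_{j-1}$ in that ball and its partner both lie in $B(0,25r_j)$, and one of them has norm greater than $3r_{j-1}$. Hence $n(0)\le\sum_j\one_{A_j}$. By covering, $\PP(A_j)\le C(\phi_j+p_{j-1})$.

The event $A_j$ depends only on $\cP_j\cap B(0,24r_j)$ and on the points of $\cP_1,\dots,\cP_{j-1}$ in $\{2r_{j-1}<|x|<26r_j\}$. Since $26r_{j-2}<2r_{j-1}$, events with indices of the same parity depend on disjoint parts of $\cP$. They are therefore independent. The Cauchy--Schwarz inequality and \eqref{eq:sump} give
\[
\E w^2\le\E\prod_j4^{\one_{A_j}}\le\prod_j\big(1+15\,\PP(A_j)\big)^{1/2}\le\exp\Big(C\sum_j\phi_j\Big).\qedhere
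\]
\end{proof}

From now on $r_0$ is fixed so that $\sup_j\phi_j\le\phi_*$.

\subsection{A solution of the dual problem}
Let $\cH$ be the Hilbert space of stationary functions of two points, with scalar product
\[
(G,G')=\frac12\,\E\int k(0,y)\,G(0,y)G'(0,y)\,dy .
\]
Let $\cH_0$ be the closure of the set of increments $\delta u$ of bounded stationary fields. By \eqref{eq:mt}, exchanging the two points is an isometry of $\cH$, so the elements of $\cH_0$ are antisymmetric. For an antisymmetric $G\in\cH$ and a bounded stationary $u$, the same identity gives
\begin{equation}\label{eq:div}
(G,\delta u)=-\E\Big[u(0)\int k(0,y)G(0,y)\,dy\Big].
\end{equation}

Lemmas~\ref{lem:energy} and~\ref{lem:collapse} show that $\delta\Phi\in\cH^d$, with
\begin{equation}\label{bd:Phi}
\|\delta\Phi\|^2\le c_0^{-1}\exp\Big(C\sum_j\phi_j\Big).
\end{equation}
We define $H\in\cH^d$ as the orthogonal projection of $\delta\Phi$ onto $\cH_0^\perp$, component by component.

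\begin{lem}\label{lem:dual}
The function $H$ is antisymmetric and, almost surely,
\begin{equation}\label{eq:dual}
\int k(x,y)H(x,y)\,dy=0\qquad\text{for almost every }x .
\end{equation}
The matrix in \eqref{def:D} is $D_{il}=(H_i,H_l)=(\delta\Phi_i,H_l)$, where the indices denote components. It satisfies
\[
(d\,\E\Lambda)^{-1}I\le D\le\|\delta\Phi\|^2I .
\]
\end{lem}

\begin{proof}
Antisymmetry is inherited from $\delta\Phi$ and $\cH_0$, and \eqref{eq:dual} follows from \eqref{eq:div}.

Suppose that $u$ gives a finite value in \eqref{def:D}, and set $u'=u-\xi\cdot\theta$. Then $\xi\cdot y+\delta u(0,y)=(\xi\cdot\delta\Phi+\delta u')(0,y)$, so $\delta u'\in\cH$. The truncations of $u'$ at the levels $\pm n$ have increments that are dominated by $|\delta u'|$ and converge pointwise. Hence $\delta u'\in\cH_0$. Conversely, every bounded $u'$ is admissible. The infimum is thus the squared distance from $\xi\cdot\delta\Phi$ to $\cH_0$, namely $\|\xi\cdot H\|^2$. This proves the formula and the upper bound.

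For the lower bound, consider the antisymmetric function $G(x,x+sv)=T(x,v,s)\,\xi\cdot v$. Since $\int\pi T\,ds=1$ and $\int\pi T^2ds=2$, we have
\[
\int k(x,y)G(x,y)\,dy=0,\qquad\|G\|^2=\frac{|\xi|^2}d\,\E\Lambda .
\]
In particular $G\perp\cH_0$, by \eqref{eq:div}. Next, $\int\pi Ts\,ds=\int(1+T)e^{-T}ds$, and \eqref{eq:ray} gives
\[
\frac12\,\E\int k(0,y)\,G(0,y)\,\xi\cdot y\,dy=\frac12\vint{(\xi\cdot v)^2}\int_0^\infty(1+T)e^{-T}dT=\frac{|\xi|^2}d .
\]
The integrand here is nonnegative, so $G\,\delta(\xi\cdot\theta)=G\,\xi\cdot\delta\Phi-G\,\xi\cdot y$ is integrable against $k$. Its integral vanishes, by truncation of $\xi\cdot\theta$ and dominated convergence. Therefore $(G,\xi\cdot H)=(G,\xi\cdot\delta\Phi)=|\xi|^2/d$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

To see the meaning of \eqref{eq:dual}, think of $H$ as the increment of a function $h$. By \eqref{eq:aplus} with $\eps=1$, the weight $\chi_0=h^+$ then solves the dual equation
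\[
v\cdot\nabla_x\chi_0+\Lambda\big(\vint{\chi_0}-\chi_0\big)=0 .
\]
It plays the part of the weight in \cite{PST}. Our test functions approximate $\varphi(\eps\chi_0(x/\eps,v))$, but only $H$ enters the proof.

\subsection{The proof of the Main Theorem}
Choose bounded stationary vector fields $u_n$ such that
\[
\eta_n:=\|\delta\Phi+\delta u_n-H\|\to0 .
\]
We fix a medium for which Lemma~\ref{lem:collapse}(i), \eqref{eq:dual} and the countably many instances of \eqref{eq:erg} used below all hold. Let $\varrho$ be the limit of a subsequence of $\rho_\eps$, as in Lemma~\ref{lem:compact}.

Given $\varphi\in C_c^\infty(\R^d)$, we set $\Phi^\eps(x)=\eps\Phi(x/\eps)$ and
\begin{equation}\label{def:a}
b_\eps=(\nabla\varphi)(\Phi^\eps),\qquad a_\eps(x)=\varphi(\Phi^\eps(x))+\eps\,u_n(x/\eps)\cdot b_\eps(x).
\end{equation}
By Lemma~\ref{lem:collapse}(i), $\Phi^\eps$ tends to the identity locally uniformly, and $|\Phi(x)|\ge|x|/2-C(\omega)$. Hence a ball $B_*$ contains both $\operatorname{supp}\varphi$ and $(\Phi^\eps)^{-1}(\operatorname{supp}\varphi)$ for all $\eps\le1$. Moreover $a_\eps\to\varphi$ uniformly, for each fixed $n$.

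In Sections~\ref{sec:flux}--\ref{sec:lhs} we prove the two limits
\begin{gather}
\limsup_{\eps\to0}\Big|\big(\eps^{-1}\delta\rho_\eps,\eps^{-1}\delta a_\eps\big)_\eps+\int\varrho\,D:\nabla^2\varphi\Big|\le C\eta_n,\label{lim:flux}\\
\iint(f-g_\eps)\,a_\eps^+\to\int(f-\varrho)\varphi,\label{lim:lhs}
\end{gather}
with $C$ independent of $n$. We insert them in \eqref{eq:balance} and let $n\to\infty$. This gives
\begin{equation}\label{eq:limres}
\varrho-\operatorname{div}(D\nabla\varrho)=f .
\end{equation}
This equation has a unique solution in $L^2$, and that solution belongs to $H^2$. So the whole family $\rho_\eps$ converges. In Section~\ref{sec:strong} we deduce that
\begin{equation}\label{lim:strong}
g_\eps\to\varrho\qquad\text{in }L^2(\R^d\times\VV).
\end{equation}

Let us conclude from \eqref{lim:strong}. By linearity, density and \eqref{bd:entropy}, it holds for every $f\in L^2(\R^d)$. Let $\mathcal A_\eps$ be the generator of \eqref{eq:scaled}. For any $\varrho\in H^2$, define $f$ by \eqref{eq:limres}. Then
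\[
g_\eps\to\varrho,\qquad\mathcal A_\eps g_\eps=g_\eps-f\to\operatorname{div}(D\nabla\varrho).
\]
This is the hypothesis of the Trotter--Kato--Kurtz theorem for contraction semigroups \cite[Chapter 1, Theorem 6.1]{EK}, with $L^2(\R^d)$ embedded in $L^2(\R^d\times\VV)$. The theorem gives $q_\eps(t)\to\rho(t)$ uniformly on bounded time intervals, for every $\rho^0\in L^2$. Finally, the norms $\|q_\eps(t)\|_2$ are nonincreasing and $\|\rho(t)\|_2\to0$ as $t\to\infty$. The convergence is therefore uniform on $[0,\infty)$.

\subsection{Identifying the flux}\label{sec:flux}
For $G\in\cH$ write $G^\eps(x,y)=G(x/\eps,y/\eps)$. Let $\one_*(x,y)$ be the indicator that $x\in B_*$ or $y\in B_*$. If $|G|$ is symmetric, then \eqref{eq:erg} gives
\begin{equation}\label{eq:loc}
\limsup_{\eps\to0}\|\one_*G^\eps\|_\eps^2\le\lim_{\eps\to0}\int_{B_*}\int k_\eps|G^\eps|^2\,dy\,dx=2|B_*|\,\|G\|^2 .
\end{equation}
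All the Taylor remainders below are bounded by a multiple of
\[
R_\eps=\one_*\,|(\delta\Phi)^\eps|\,\min\big(1,\eps|(\delta\Phi)^\eps|\big).
\]
We apply \eqref{eq:loc} to $G=|\delta\Phi|\min(1,|\delta\Phi|/m)$ and let the integer $m$ tend to infinity. By dominated convergence,
\begin{equation}\label{eq:R}
\|R_\eps\|_\eps\to0 .
\end{equation}

The product rule gives $\eps^{-1}\delta a_\eps=G_\eps^1+G_\eps^2+G_\eps^3$, where
\begin{align*}
G_\eps^1&=\bar b_\eps\cdot H^\eps,\\
G_\eps^2&=\bar b_\eps\cdot(\delta\Phi+\delta u_n-H)^\eps,\\
G_\eps^3&=\Big[\eps^{-1}\delta\big(\varphi(\Phi^\eps)\big)-\bar b_\eps\cdot(\delta\Phi)^\eps\Big]+\overline{u_n(\cdot/\eps)}\cdot\delta b_\eps .
\end{align*}
Accordingly the flux splits into three terms $J_\eps^i=(\eps^{-1}\delta\rho_\eps,G_\eps^i)_\eps$. The diffusion operator comes from the first one.

We have $\bar b_\eps\,\delta\rho_\eps=\delta(\rho_\eps b_\eps)-\bar\rho_\eps\,\delta b_\eps$. The function $\rho_\eps b_\eps$ is bounded and compactly supported, and $\int k_\eps|H^\eps|\,dy$ is locally integrable. By antisymmetry and the dual equation \eqref{eq:dual},
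\[
\iint k_\eps\,\delta(\rho_\eps b_\eps)\cdot H^\eps=-2\int\rho_\eps b_\eps\cdot\Big(\int k_\eps H^\eps\,dy\Big)dx=0 .
\]
This cancellation removes the term of order $1/\eps$. Since $k_\eps\,\delta b_\eps\cdot H^\eps$ is symmetric, what remains is
\[
J_\eps^1=-\frac12\iint k_\eps(x,y)\,\rho_\eps(x)\,\eps^{-1}\delta b_\eps\cdot H^\eps\,dx\,dy .
\]
Taylor's formula gives $\eps^{-1}\delta b_\eps=\nabla^2\varphi(\Phi^\eps(x))(\delta\Phi)^\eps+O(R_\eps)$. By \eqref{bd:max}, \eqref{eq:loc} and \eqref{eq:R}, the remainder contributes at most $C\|R_\eps\|_\eps\|\one_*H^\eps\|_\eps\to0$. Hence
\[
J_\eps^1=-\int\rho_\eps\,\nabla^2\varphi(\Phi^\eps):F(x/\eps)\,dx+o(1),\qquad F(x)=\frac12\int k(x,y)\,\delta\Phi\otimes H\,dy .
\]
The field $F$ is stationary and integrable, and $\E F=D$ by Lemma~\ref{lem:dual}. The factor $\rho_\eps\nabla^2\varphi(\Phi^\eps)$ is bounded, is supported in $B_*$, and converges in $L^1$. So \eqref{eq:erg} yields
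\[
J_\eps^1\to-\int\varrho\,D:\nabla^2\varphi .
\]

\subsection{The terms $J_\eps^2$ and $J_\eps^3$}
By \eqref{bd:form}, $|J_\eps^i|\le C\|G_\eps^i\|_\eps$. Since $|\bar b_\eps|\le\|\nabla\varphi\|_\infty\one_*$, the bound \eqref{eq:loc} gives $\limsup|J_\eps^2|\le C\eta_n$.

In $G_\eps^3$ the bracket is $O(R_\eps)$, by Taylor's formula. The other term is at most $C\|u_n\|_\infty\,\eps\,\one_*|(\delta\Phi)^\eps|$. Hence $J_\eps^3\to0$ for fixed $n$, by \eqref{eq:loc} and \eqref{eq:R}. This completes the proof of \eqref{lim:flux}.

\subsection{The weighted density}\label{sec:lhs}
Since $f-g_\eps$ is bounded and $\int\rho_\eps\varphi\to\int\varrho\varphi$, the limit \eqref{lim:lhs} follows once we show that $a_\eps^+\to\varphi$ in $L^1(\R^d\times\VV)$.

Fix an integer $m$. For small $\eps$,
\[
|a_\eps(x+\eps sv)-\varphi(x)|\le C\min\Big(1,\frac{1+s}m\Big)\big(\one_{B_*}(x)+\one_{B_*}(x+\eps sv)\big).
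\]
We integrate against $\pi(x/\eps,v,s)\,ds\,dx\,dv$. In the second term we take $x+\eps sv$ as the new variable and reverse $v$. This gives $\|a_\eps^+-\varphi\|_1\le C\int_{B_*}F_m(x/\eps)\,dx$, with
\[
F_m(x)=\vint{\int_0^\infty\big(\pi(x,v,s)+\Lambda(x)e^{-T(x,v,s)}\big)\min\Big(1,\frac{1+s}m\Big)ds}.
\]
Without the minimum, the expectation of this field equals $2$, by \eqref{eq:ray}. So $\E F_m\to0$ by dominated convergence, and \eqref{eq:erg} proves the claim.

\subsection{Strong convergence}\label{sec:strong}
Equation \eqref{eq:limres} gives $\int\varrho=\int f=\int\rho_\eps$. These functions are nonnegative and uniformly bounded, so the local convergence $\rho_\eps\to\varrho$ holds in fact in $L^1\cap L^2(\R^d)$. Let $e_\eps=g_\eps-\varrho$. By \eqref{bd:entropy} and \eqref{bd:stream},
\[
\|\Lambda_\eps^{1/2}e_\eps\|_2\to0,\qquad\|v\cdot\nabla_xe_\eps\|_2\le C .
\]
It remains to carry this information into the transparent regions. The second bound implies $\|e_\eps(x+\eps sv,v)-e_\eps(x,v)\|_2\le C\eps s$. Hence, for each integer $m$,
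\[
\iint T(x/\eps,v,m)\,|e_\eps|^2=\int_0^m\!\iint\Lambda_\eps(x+\eps sv)\,|e_\eps(x,v)|^2\le2m\|\Lambda_\eps^{1/2}e_\eps\|_2^2+Cm^3\eps^2\to0 .
\]
For any ball $B$, we split $B\times\VV$ according to whether $T(x/\eps,v,m)\ge1$. Using \eqref{bd:max} and \eqref{eq:erg}, we obtain
\[
\limsup_{\eps\to0}\|e_\eps\|_2^2\le C|B|\,\E\vint{\one_{T(0,v,m)<1}}+C\int_{\R^d\setminus B}\varrho .
\]
We let $m\to\infty$ and then $B\uparrow\R^d$. This proves \eqref{lim:strong} and completes the proof of the Main Theorem. \qed

\subsection{The proof of Corollary~\ref{cor:main}}
(i) Denote by $q_\eps[\rho^0]$ the solution of \eqref{eq:scaled}, and set $c_\eps(\omega)=E^\omega e^{i\eps\xi\cdot X_{1/\eps^2}}$. Reversing the velocities gives the representation
\[
\vint{q_\eps[\rho^0]}(1,x)=E^{\tau_{x/\eps}\omega}\rho^0\big(x+\eps X_{1/\eps^2}\big).
\]
Thus, for a cutoff $\zeta\in C_c(\R^d)$ with $0\le\zeta\le1$,
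\[
\Big|e^{i\xi\cdot x}c_\eps(\tau_{x/\eps}\omega)-\vint{q_\eps[\zeta e^{i\xi\cdot x}]}(1,x)\Big|\le1-\vint{q_\eps[\zeta]}(1,x).
\]
We apply the Main Theorem to both solutions and then let $\zeta\uparrow1$. This gives, almost surely,
\[
\int_{B_1}\big|c_\eps(\tau_{x/\eps}\omega)-e^{-\xi\cdot D\xi}\big|\,dx\to0 .
\]
Taking expectations proves (i).

(ii) The probability that $B(0,s)$ lies inside a single Poisson ball is
\[
P(s)=1-\exp\Big(-|B_1|\int(r-s)_+^d\,\mu(dr)\Big).
\]
On this event there is no collision before time $s$. By \eqref{eq:energy} with $w=1$,
\[
D_{\rm ind}\ge\frac1d\int_0^\infty P(s)\,ds,\qquad\text{and also}\qquad\E E^\omega|X_t|^2\ge t^2P(t).
\]
For the given $\mu$, we have $P(s)\ge c\,s^{1-\alpha}$ when $s\ge1$. Condition \eqref{as:mu} holds because $\alpha>1$, so $D$ is finite.

(iii) For $\lambda\le1$ and $s\le R/4$ we have $P(s)\ge c\lambda$, which gives the bound on $D_{\rm ind}$. For the bound on $D$, take $r_0=1$. There are no small balls, so $c_0$ is an absolute constant. By \eqref{def:phi}, $\phi_j\le C\lambda$, which is at most $\phi_*$ for small $\lambda$, and $\sum\phi_j\le C\lambda\log R$. The result follows from \eqref{bd:Phi} and Lemma~\ref{lem:dual}. \qed

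\section{Conclusion}
We have shown that a frozen Poisson L\'evy glass is diffusive in every dimension $d\ge2$, as soon as the scattering matrix occupies a positive fraction of space. The free path law alone therefore does not determine the macroscopic equation. Flights with infinite variance lead to fractional diffusion when they are independent, and to the heat equation when they are chords of fixed balls. In the estimate \eqref{bd:Phi} a large ball costs only its volume, whereas $D_{\rm ind}$ charges its volume times its radius. For these media, this establishes the coexistence of normal diffusion with an infinite step variance that was observed numerically in \cite{GAB}.

The result concerns the limit of an infinite medium, and it is compatible with anomalous measurements on finite samples. Corollary~\ref{cor:main}(ii) shows that rare balls, as large as the scale of observation, are enough to make an averaged quantity anomalous.

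Some questions are not treated here. We do not cover jammed packings that are not contained in a Poisson system satisfying \eqref{as:mu}, nor the transmission through a slab. For a particle issued from one prescribed point, our central limit theorem holds in probability with respect to the medium; an almost sure version would need heat kernel estimates. Finally, at $\alpha=1$ we only bound the growth of $D$ with the largest radius. Its exact exponent, and the scaling limit of the resulting self-similar medium, remain to be found.

\begin{thebibliography}{99}

\bibitem{BBGS} C. Bardos, E. Bernard, F. Golse and R. Sentis, \emph{The diffusion approximation for the linear Boltzmann equation with vanishing scattering coefficient}, Commun. Math. Sci. 13 (2015), 641--671.

\bibitem{BFK} E. Barkai, V. Fleurov and J. Klafter, \emph{One-dimensional stochastic L\'evy--Lorentz gas}, Phys. Rev. E 61 (2000), 1164--1169.

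\bibitem{BBVLW} P. Barthelemy, J. Bertolotti, K. Vynck, S. Lepri and D. S. Wiersma, \emph{Role of quenching on superdiffusive transport in two-dimensional random media}, Phys. Rev. E 82 (2010), 011101.

\bibitem{BBW} P. Barthelemy, J. Bertolotti and D. S. Wiersma, \emph{A L\'evy flight for light}, Nature 453 (2008), 495--498.

\bibitem{AMP} N. Ben Abdallah, A. Mellet and M. Puel, \emph{Anomalous diffusion limit for kinetic equations with degenerate collision frequency}, Math. Models Methods Appl. Sci. 21 (2011), 2249--2262.

\bibitem{BCLL} A. Bianchi, G. Cristadoro, M. Lenci and M. Ligab\`o, \emph{Random walks in a one-dimensional L\'evy random environment}, J. Stat. Phys. 163 (2016), 22--40.

\bibitem{BLP} A. Bianchi, M. Lenci and F. P\`ene, \emph{Continuous-time random walk between L\'evy-spaced targets in the real line}, Stochastic Process. Appl. 130 (2020), 708--732.

\bibitem{BCKW} M. Biskup, X. Chen, T. Kumagai and J. Wang, \emph{Quenched invariance principle for a class of random conductance models with long-range jumps}, Probab. Theory Related Fields 180 (2021), 847--889.

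\bibitem{BUV} R. Burioni, E. Ubaldi and A. Vezzani, \emph{Superdiffusion and transport in two-dimensional systems with L\'evy-like quenched disorder}, Phys. Rev. E 89 (2014), 022135.

\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, \emph{An invariance principle for reversible Markov processes. Applications to random motions in random environments}, J. Stat. Phys. 55 (1989), 787--855.

\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. 78 (2012), 731--764.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Fag} A. Faggionato, \emph{Stochastic homogenization of random walks on point processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023), 662--705.

\bibitem{FS} M. Frank and W. Sun, \emph{Fractional diffusion limits of non-classical transport equations}, Kinet. Relat. Models 11 (2018), 1503--1526.

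\bibitem{GG} D. G\'erard-Varet and A. Girodroux-Lavigne, \emph{Homogenization of stiff inclusions through network approximation}, Netw. Heterog. Media 17 (2022), 163--202.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{Gou} J.-B. Gou\'er\'e, \emph{Subcritical regimes in the Poisson Boolean model of continuum percolation}, Ann. Probab. 36 (2008), 1209--1220.

\bibitem{GT} J.-B. Gou\'er\'e and M. Th\'eret, \emph{Positivity of the time constant in a continuous model of first passage percolation}, Electron. J. Probab. 22 (2017), no. 49.

\bibitem{GAB} C. W. Groth, A. R. Akhmerov and C. W. J. Beenakker, \emph{Transmission probability through a L\'evy glass and comparison with a L\'evy walk}, Phys. Rev. E 85 (2012), 021138.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

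\bibitem{KV} C. Kipnis and S. R. S. Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986), 1--19.

\bibitem{LV} E. W. Larsen and R. Vasques, \emph{A generalized linear Boltzmann equation for non-classical particle transport}, J. Quant. Spectrosc. Radiat. Transf. 112 (2011), 619--631.

\bibitem{Mel} A. Mellet, \emph{Fractional diffusion limit for collisional kinetic equations: a moments method}, Indiana Univ. Math. J. 59 (2010), 1333--1360.

\bibitem{MMM} A. Mellet, S. Mischler and C. Mouhot, \emph{Fractional diffusion limit for collisional kinetic equations}, Arch. Ration. Mech. Anal. 199 (2011), 493--525.

\bibitem{PST} B. Perthame, W. Sun and M. Tang, \emph{The fractional diffusion limit of a kinetic model with biochemical pathway}, Z. Angew. Math. Phys. 69 (2018), no. 67; arXiv:1709.03308.

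\bibitem{Sve} T. Svensson et al., \emph{Light diffusion in quenched disorder: role of step correlations}, Phys. Rev. E 89 (2014), 022141.

\bibitem{ZDK} V. Zaburdaev, S. Denisov and J. Klafter, \emph{L\'evy walks}, Rev. Mod. Phys. 87 (2015), 483--530.

\end{thebibliography}

\end{document}
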